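\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\br}{\hat{\beta}^r_T}
\newcommand{\bz}{\beta^0_T}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{A Short Proof for Indirect Inference With(Out) Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent When the parameters of an auxiliary model are subject to inequality constraints, their estimator need not be asymptotically normal. The main theorem of Frazier and Renault (2020) states that a Newton correction of the simulated score nevertheless gives an Indirect Inference (I-I) estimator with the usual Gaussian limit, on or near the boundary. We give a short, self-contained proof. The constrained estimator cancels from the estimating equations, and two comparisons of the objective function then give the rate and the limit. Kuhn-Tucker multipliers, infeasible estimators, first-order conditions and a separate consistency proof for the I-I estimator are all avoided. The original proof differentiates the simulated score in the structural parameter, a step that its listed assumptions do not cover. We use a weaker condition in its place, and show by example that the theorem is false if no such condition is imposed.
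\end{abstract}

\section{Introduction}

Indirect Inference (I-I), due to Smith (1993), Gourieroux, Monfort and Renault (1993) and Gallant and Tauchen (1996), estimates a structural parameter $\theta$ by making simulated and observed data look alike through a tractable auxiliary model. The auxiliary parameter $\beta$ is often subject to inequality constraints, as in GARCH models. If its pseudo-true value is close to the boundary, the constrained estimator $\br$ is in general not asymptotically normal (Andrews, 1999), and the classical theory of I-I does not apply.

Calzolari, Fiorentini and Sentana (2004) (hereafter, CFS) restore normality by matching the Kuhn-Tucker (hereafter, KT) multipliers along with $\br$. Frazier and Renault (2020) (hereafter, FR) instead take one Newton step from $\br$. Their main result, Theorem 2, says that the resulting I-I estimator has the same limit as in the unconstrained theory, even when the data generating process drifts and the auxiliary score has a non-zero asymptotic mean.\footnote{The numbering of FR's results and assumptions follows arXiv:1607.06163.} It comes after five preliminary results, which bound the multipliers, introduce an infeasible unconstrained estimator, compare three systems of estimating equations, and obtain consistency through the CFS estimator. The limit is then extracted from first-order conditions. We know of no other proof. Czellar, Frazier and Renault (2020), for instance, describe the phenomenon and refer to FR for the theory.

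Our first contribution is a proof that needs none of this apparatus. It rests on two observations.

\smallskip
\noindent(i) Any error of order $T^{-1/2}$ in $\br$ cancels from the estimating equations. How $\br$ was constrained is therefore irrelevant.

\smallskip
\noindent(ii) The I-I estimator fits at least as well as any other value of $\theta$. Comparing it with the true value gives consistency and the rate together. Comparing it with a least squares solution gives the limit.

\smallskip
\noindent The asymptotic equivalences that FR establish before their theorem then follow from the proof in a few lines.

The tools are classical. The rate of $\br$ is obtained as in Andrews (1999, Theorem 1). Observation (i) is the one-step principle of Le Cam (1956), applied at the boundary by Ketz (2018) and, more recently, by Fry (2026); a form of it appears inside FR's proof of their Proposition 2. Observation (ii) is the method of Pakes and Pollard (1989, Theorem 3.3). What we add is that these pieces suffice when applied directly to the feasible equations. Each is proved below, so no result of these papers is assumed.

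Our second contribution is to settle what the theorem requires. FR's proof uses a Taylor expansion of the simulated score in $\theta$, while their Assumptions A0--A5 only make that score continuous in $\theta$. We state the property being used as Assumption A6, in a form that does not require differentiability. It cannot be omitted: we give an i.i.d.\ example that satisfies A0--A5 and violates the conclusion. Thus we prove $\sqrt{T}$-consistency under the printed assumptions, and the full conclusion under a weak form of the condition on which the original proof relies.

Section two describes the constrained auxiliary model. Section three defines the estimator and states the theorem. Section four presents the example and Section five concludes. The proofs are in the appendix.

\section{The Constrained Auxiliary Model}

The structural parameter lies in a compact set $\Theta\subset\mathbb{R}^{d_\theta}$. The sample of size $T$ is generated at a value $\theta_T$, where $\theta_T\to\theta^0\in\text{Int}(\Theta)$. The auxiliary parameter lies in $\mathbf{B}^r=\{\beta\in\mathbf{B}:g(\beta)\geq0\}$, with $\mathbf{B}\subset\mathbb{R}^{d_\beta}$ compact and $d_\beta\geq d_\theta$. The sample criterion is $Q_T(\beta)$, and its population counterpart $\mathcal{Q}(\theta_T,\beta)$ is maximized over $\mathbf{B}^r$ at $\bz\in\text{Int}(\mathbf{B}^r)$. The limit $\beta^0$ of $\bz$ may be a boundary point. The constrained estimator is any $\br\in\mathbf{B}^r$ with
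\[
Q_T(\br)\geq\sup_{\beta\in\mathbf{B}^r}Q_T(\beta)-o_P(1/T).
\]
Write the scaled score, the negative Hessian and the local neighborhoods as
\[
S_T(\beta)=\sqrt{T}\,\frac{\partial Q_T(\beta)}{\partial\beta},\qquad
J_T(\beta)=-\frac{\partial^2Q_T(\beta)}{\partial\beta\partial\beta'},\qquad
N_T(\gamma)=\{\beta\in\mathbf{B}^r:\|\beta-\bz\|\leq\gamma/\sqrt{T}\}.
\]
Assumptions A0--A5 are those of FR, imposed along the given sequence $\{\theta_T\}$. We omit their A1(iv), a smoothness and rank condition on $g$, because we never use it.

\head{Assumption A0:} (i) $\sup_{\beta\in\mathbf{B}^r}|Q_T(\beta)-\mathcal{Q}(\theta_T,\beta)|=o_P(1)$. (ii) For every $\varepsilon>0$,
\[
\liminf_T\Big\{\mathcal{Q}(\theta_T,\bz)-\sup_{\beta\in\mathbf{B}^r:\|\beta-\bz\|>\varepsilon}\mathcal{Q}(\theta_T,\beta)\Big\}>0.
\]

\head{Assumption A1:} (i) $Q_T$ is almost surely twice continuously differentiable on $\text{Int}(\mathbf{B}^r)$. (ii) There is a positive-definite $\cJ^0$ with $\sup_{\beta\in N_T(\gamma)}\|J_T(\beta)-\cJ^0\|=o_P(1)$ for every $\gamma>0$. (iii) $S_T(\bz)\to_d\aleph(\delta^0,\cI^0)$, with $\cI^0$ positive-definite.

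\head{Assumption A2:} The remainder $R_T(\beta)$ in the second-order Taylor expansion of $Q_T$ at $\bz$ satisfies, for every sequence $\gamma_T\to0$,
\[
\sup_{\beta\in\mathbf{B}^r:\|\beta-\bz\|\leq\gamma_T}\frac{T\,|R_T(\beta)|}{(1+\sqrt{T}\|\beta-\bz\|)^2}=o_P(1).
\]

\section{Score-based Indirect Inference}

\subsection{The Estimator}

Fix $H\geq1$. Let $Q_{TH}(\theta,\beta)$ be the average of the auxiliary criterion over $H$ paths simulated at $\theta$. Define $S_{TH}(\theta,\beta)$ and $J_{TH}(\theta,\beta)$ from $Q_{TH}(\theta,\cdot)$ as $S_T$ and $J_T$ were defined from $Q_T$. FR's feasible unconstrained estimator is the Newton step
\[
\widehat{\beta}_T=\br+T^{-1/2}J_T(\br)^{-1}S_T(\br).
\]
Their estimating equations extrapolate the simulated score linearly from $\br$ to $\widehat{\beta}_T$. Multiplied by $\sqrt{T}$, they read
\begin{equation}\label{mom}
m_T(\theta)=S_{TH}(\theta,\br)-J_{TH}(\theta,\br)\,J_T(\br)^{-1}S_T(\br).
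\end{equation}
For a positive-definite $W$, let $\|x\|_W^2=x'Wx$. The I-I estimator $\widehat{\theta}_T=\widehat{\theta}^s_{T,H}(W)$ minimizes $\|m_T(\theta)\|^2_W$ over $\Theta$. We allow an optimization error of $o_P(1)$.

\head{Assumption A3:} (i) For each $\theta$, $Q_{TH}(\theta,\cdot)$ is almost surely twice continuously differentiable on $\text{Int}(\mathbf{B}^r)$. (ii) $S_{TH}(\theta_T,\bz)\to_d\aleph(\delta^0,\cI^0/H)$. (iii) There is a continuous positive-definite matrix function $\cJ(\theta)$ with $\sup_{\theta\in\Theta}\sup_{\beta\in N_T(\gamma)}\|J_{TH}(\theta,\beta)-\cJ(\theta)\|=o_P(1)$ for every $\gamma>0$.

\head{Assumption A4:} (i) $S_{TH}(\cdot,\beta)$ is continuous on $\Theta$ for each $\beta\in\text{Int}(\mathbf{B}^r)$. (ii) There is a function $L(\theta)=L(\theta,\beta^0)$ with $\sup_{\theta\in\Theta}\sup_{\beta\in N_T(\gamma)}\|S_{TH}(\theta,\beta)-\sqrt{T}L(\theta)\|=O_P(1)$ for every $\gamma>0$. (iii) $L(\theta)=0$ if and only if $\theta=\theta^0$.

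\head{Assumption A5:} $L$ is continuously differentiable on $\text{Int}(\Theta)$, and $D=\partial L(\theta^0)/\partial\theta'$ has rank $d_\theta$.

\medskip

We also keep two conventions of FR's framework. First, the simulated paths are independent of the data, and at $\theta_T$ each has the law of the data. Hence $J_{TH}(\theta_T,\bz)$ is an average of $H$ copies of $J_T(\bz)$, and A1(ii) and A3(iii) give $\cJ(\theta^0)=\cJ^0$. Only this identity and the independence are used.

Second, \eqref{mom} involves derivatives at $\br$, which may lie on the boundary. As in FR's intermediate-value expansions, the smoothness conditions and Hessian bounds in A1 and A3 are understood to hold along the segment from $\bz$ to $\br$. For convex $\mathbf{B}^r$, this just means that derivatives at the boundary are limits from the interior.\footnote{In our proof the segment can be replaced by any path of length $O_P(T^{-1/2})$ on which those conditions hold.}

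It remains to record the Taylor expansion in $\theta$ that FR use in proving their Theorem 2.

\head{Assumption A6:} For every $\gamma>0$,
\[
\sup_{\|h\|\leq\gamma}\big\|S_{TH}(\theta_T+h/\sqrt{T},\bz)-S_{TH}(\theta_T,\bz)-Dh\big\|=o_P(1).
\]

FR differentiate the simulated score in $\theta$, replace $\partial^2Q_{TH}/\partial\beta\partial\theta'$ by $\partial L/\partial\theta'$, and discard the remainder. The standard justification is that this cross-derivative exists and converges to $D$ uniformly on shrinking neighborhoods of $(\theta_T,\bz)$, which implies A6 by the mean value theorem. Assumption A6 is weaker, since it allows non-differentiable simulators. It is a local form of the stochastic equicontinuity condition of Pakes and Pollard (1989).

\subsection{Asymptotic Distribution}

Define
\[
Z_T=S_{TH}(\theta_T,\bz)-S_T(\bz),\qquad K_W=(D'WD)^{-1}D'W.
\]

\head{Theorem 1:} Fix $H\geq1$ and a positive-definite $W$. Under A0--A5, $\sqrt{T}(\widehat{\theta}_T-\theta_T)=O_P(1)$. If A6 also holds, then
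\begin{equation}\label{main}
\sqrt{T}(\widehat{\theta}_T-\theta_T)=-K_WZ_T+o_P(1)\to_d\aleph\left(0,\left(1+\frac1H\right)\Omega_W\right),
\end{equation}
where
\[
\Omega_W=(D'WD)^{-1}D'W\cI^0WD\,(D'WD)^{-1}.
\]
The choice $W^*=[\cI^0]^{-1}$ is optimal, and gives $\Omega^*=(D'[\cI^0]^{-1}D)^{-1}$.\hfill$\square$

\medskip

This is the whole conclusion of FR's Theorem 2, with any $\delta^0$ and any position of $\beta^0$ in $\mathbf{B}^r$. The proof uses no property of $\br$ other than $\sqrt{T}(\br-\bz)=O_P(1)$.

The same argument covers the CFS estimator $\widehat{\theta}^{CFS}_T$. After the KT multipliers are substituted out, this estimator minimizes the $W$-norm of $m_T^{CFS}(\theta)=S_{TH}(\theta,\br)-S_T(\br)$.

\head{Corollary 1:} Under A0--A2, $\sqrt{T}(\widehat{\beta}_T-\bz)=[\cJ^0]^{-1}S_T(\bz)+o_P(1)$. Under A0--A6, $\sqrt{T}(\widehat{\theta}_T-\widehat{\theta}^{CFS}_T)=o_P(1)$.\hfill$\square$

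\medskip

These two statements correspond to FR's Theorem 1 and Proposition 3.\footnote{FR's Proposition 2 asserts that $m_T-m_T^{CFS}=o_P(1)$ uniformly on $\Theta$. Its proof replaces $\cJ(\theta)[\cJ^0]^{-1}$ by the identity for every $\theta$, which A3(iii) does not permit. We need this replacement only as $\theta\to\theta^0$.}

\section{An Illustrative Example}

This section shows that \eqref{main} does not follow from A0--A5 alone. It plays no part in the proof of Theorem 1. The example adapts the random sequence of signs divided by $\sqrt{\log(k+1)}$, a classical counterexample to the central limit theorem in $c_0$ (see Ledoux and Talagrand, 1991, Chapter 10).

Take $\Theta=[-1,1]$ and $\theta_T=\theta^0=0$. Let $u_t,v_t$ be standard normal and $\xi_{tk}$ be fair random signs, for $t,k\geq1$, all independent. Set $e_t(\theta)=0$ for $\theta\leq0$, set $e_t(1/k)=\xi_{tk}/\sqrt{\log(k+1)}$, and interpolate linearly. Then $e_t$ is continuous on $\Theta$. A simulated path is
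\[
\tilde{y}_t(\theta)=\big(\theta+u_t,\;v_t+e_t(\theta)\big)',
\]
and the data $y_t$ are an independent path at $\theta=0$. The auxiliary criterion is least squares,
\[
Q_T(\beta)=-\frac{1}{2T}\sum_{t=1}^T\|y_t-\beta\|^2,
\]
with $\mathbf{B}=[-3,3]^2$ and $g(\beta)=4-\|\beta\|^2$.

\head{Proposition 1:} This model satisfies A0--A5, including FR's A1(iv), and both conventions. Yet, for $H=1$ and $W=\text{Id}_2$, every minimizer satisfies $\liminf_T\Pr(\widehat{\theta}_T>0)>1/2$. In particular, $\sqrt{T}\,\widehat{\theta}_T$ does not converge to the law $\aleph(0,2)$ given by \eqref{main}.\hfill$\square$

\medskip

The simulation error here is of order $T^{-1/2}$, as A4(ii) requires. However, it oscillates so quickly to the right of zero that the estimator can use it to fit the second moment. The constraint is inactive, so the failure has nothing to do with the boundary.

\section{Conclusion}

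The Gaussian limit of FR's estimator depends on the constrained auxiliary estimator only through its rate. Once that estimator has canceled from the estimating equations, what remains is an approximately linear least squares problem. The approximate linearity in $\theta$ has to be assumed, as it implicitly is in the original proof, but no regularity of the KT multipliers is needed.

\appendix
\section{Proofs of Main Results}

\begin{proof}[Proof of Theorem 1]
Put $b_T=\sqrt{T}(\br-\bz)$ and $\widehat{h}_T=\sqrt{T}(\widehat{\theta}_T-\theta_T)$. By A1(iii), A3(ii) and independence, the two means $\delta^0$ cancel and
\begin{equation}\label{clt}
Z_T\to_d\aleph\big(0,(1+1/H)\cI^0\big).
\end{equation}

\noindent\emph{Step 1: $b_T=O_P(1)$.} By A0(i), $\mathcal{Q}(\theta_T,\br)\geq\mathcal{Q}(\theta_T,\bz)-o_P(1)$, so $\br-\bz=o_P(1)$ by A0(ii). Hence A2 applies at $\br$. With A1(ii), it gives
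\[
-o_P(1)\leq T\big[Q_T(\br)-Q_T(\bz)\big]=S_T(\bz)'b_T-\tfrac12b_T'\cJ^0b_T+o_P(1)(1+\|b_T\|)^2.
\]
Let $\lambda>0$ be the smallest eigenvalue of $\cJ^0$. On the event $\|b_T\|\geq1$, dividing by $\|b_T\|$ gives $(\lambda/2-o_P(1))\|b_T\|\leq\|S_T(\bz)\|=O_P(1)$, as required.

\medskip
\noindent\emph{Step 2: $b_T$ cancels.} Integrate the Hessians from $\bz$ to $\br$. By Step 1, A1(ii) and A3(iii), uniformly on $\Theta$,
\begin{equation}\label{scores}
\begin{aligned}
S_T(\br)&=S_T(\bz)-\cJ^0b_T+o_P(1),\\
S_{TH}(\theta,\br)&=S_{TH}(\theta,\bz)-\cJ(\theta)b_T+o_P(1).
\end{aligned}
\end{equation}
The matrix multiplying $S_T(\br)=O_P(1)$ in \eqref{mom} is $\cJ(\theta)[\cJ^0]^{-1}+o_P(1)$, and $\cJ$ is bounded on $\Theta$. So the terms in $b_T$ cancel, leaving
\begin{equation}\label{key}
m_T(\theta)=S_{TH}(\theta,\bz)-\cJ(\theta)[\cJ^0]^{-1}S_T(\bz)+o_P(1)\quad\text{uniformly on }\Theta.
\end{equation}
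By A4(ii), and because $\cJ(\theta_T)\to\cJ^0$, it follows that
\begin{equation}\label{global}
\sup_{\theta\in\Theta}\|m_T(\theta)-\sqrt{T}L(\theta)\|=O_P(1),\qquad m_T(\theta_T)=Z_T+o_P(1).
\end{equation}

\noindent\emph{Step 3: comparison with $\theta_T$.} By A4(i)--(ii), $L$ is a uniform limit of continuous functions, hence continuous on $\Theta$. The ratio $\|L(\theta)\|_W/\|\theta-\theta^0\|$ is bounded away from zero near $\theta^0$ by A5, and elsewhere by A4(iii) and compactness. Let $c>0$ be a lower bound. Then \eqref{global} gives
\[
c\sqrt{T}\|\theta-\theta^0\|\leq\|m_T(\theta)\|_W+O_P(1)\quad\text{uniformly on }\Theta.
\]
The right-hand side is $O_P(1)$ at $\theta_T$, by \eqref{clt} and \eqref{global}, and therefore also at the minimizer $\widehat{\theta}_T$. Both points are thus within $O_P(T^{-1/2})$ of $\theta^0$, so $\widehat{h}_T=O_P(1)$. This proves the first claim.

\medskip
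\noindent\emph{Step 4: comparison with least squares.} For any random $h_T=O_P(1)$, the point $\theta_T+h_T/\sqrt{T}$ lies in $\Theta$ with probability tending to one. By \eqref{key}, A6 and the continuity of $\cJ$,
\begin{equation}\label{local}
m_T(\theta_T+h_T/\sqrt{T})=Z_T+Dh_T+o_P(1).
\end{equation}
Apply this to $\widehat{h}_T$ and to $h_T^*=-K_WZ_T$, both of which are $O_P(1)$. Since $D'W(Z_T+Dh_T^*)=0$, Pythagoras' theorem gives
\begin{align*}
\|D(\widehat{h}_T-h_T^*)\|_W^2&=\|Z_T+D\widehat{h}_T\|_W^2-\|Z_T+Dh_T^*\|_W^2\\
&=\|m_T(\widehat{\theta}_T)\|_W^2-\|m_T(\theta_T+h_T^*/\sqrt{T})\|_W^2+o_P(1)\;\leq\;o_P(1).
\end{align*}
As $D$ has full column rank, $\widehat{h}_T=h_T^*+o_P(1)$. With \eqref{clt} and $\Omega_W=K_W\cI^0K_W'$, this is \eqref{main}.

Finally, $K_W\cI^0K_{W^*}'=K_WD\,\Omega^*=\Omega^*$ for every $W$. Hence $\Omega_{W^*}=\Omega^*$, and
\[
\Omega_W-\Omega^*=(K_W-K_{W^*})\cI^0(K_W-K_{W^*})'
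\]
is positive semi-definite.
\end{proof}

\begin{proof}[Proof of Corollary 1]
The first claim follows by inserting the first line of \eqref{scores} in $\sqrt{T}(\widehat{\beta}_T-\bz)=b_T+J_T(\br)^{-1}S_T(\br)$. For the second, uniformly on $\Theta$,
\[
m_T^{CFS}(\theta)-m_T(\theta)=\big(\cJ(\theta)[\cJ^0]^{-1}-\text{Id}\big)S_T(\br)+o_P(1).
\]
This is $O_P(1)$ uniformly, and $o_P(1)$ along any sequence tending to $\theta^0$ in probability. So $m_T^{CFS}$ also satisfies \eqref{global} and \eqref{local}, which are the only properties of $m_T$ used in Steps 3 and 4. Both estimators therefore have the expansion \eqref{main}.
\end{proof}

\begin{proof}[Proof of Proposition 1]
Here $\mathcal{Q}(0,\beta)=-1-\|\beta\|^2/2$, $\bz=\delta^0=0$, $R_T=0$, and $\cI^0=\cJ^0=\cJ(\theta)=\text{Id}_2$. The set $\mathbf{B}^r$ is a disc, and the smooth constraint is slack at $\bz$. With $L(\theta)=(\theta,0)'$, all conditions are immediate except A4(ii). For that condition, let $G_T(\theta)=T^{-1/2}\sum_{t=1}^Te_t(\theta)$. By linear interpolation, $\sup_\theta|G_T(\theta)|=\sup_k|G_T(1/k)|$. Hoeffding's inequality then gives
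\[
\Pr\Big(\sup_\theta|G_T(\theta)|>x\Big)\leq2\sum_{k\geq1}(k+1)^{-x^2/2}.
\]
The bound does not depend on $T$ and tends to zero as $x\to\infty$. Applying it to each path proves A4(ii) for every $H$.

For $H=1$, $m_T(\theta)$ is $\sqrt{T}$ times the difference between the simulated and observed sample means. Thus
\[
\|m_T(\theta)\|^2=(\sqrt{T}\theta-X)^2+(G_T(\theta)-Y)^2,
\]
where, for each $T$, $X$ and $Y$ are independent $\aleph(0,2)$ variables. Write $x_+=\max(x,0)$. For $\theta\leq0$ we have $G_T(\theta)=0$, so the objective is at least $X_+^2+Y^2$.

Now consider the indices $3^T\leq k<2\cdot3^T$. The probability that none has $\xi_{1k}=\dots=\xi_{Tk}=1$ is $(1-2^{-T})^{3^T}\to0$, and the same holds for the sign $-1$. At such indices,
\[
|G_T(1/k)|=\sqrt{T/\log(k+1)}\geq1/\sqrt{\log6}>1/2.
\]
By continuity, with probability tending to one, $G_T$ takes every value in $[-1/2,1/2]$ on the interval $(0,3^{-T}]$. Choosing the value nearest to $Y$ shows that the minimum of the objective is at most $X^2+(|Y|-1/2)_+^2+o_P(1)$. Consequently,
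\begin{align*}
\liminf_T\Pr(\widehat{\theta}_T>0)&\geq\Pr\big(X^2+(|Y|-1/2)_+^2<X_+^2+Y^2\big)\\
&\geq\Pr(X>0)+\Pr\big(X<0,\;|X|<|Y|<1/2\big)>1/2.\qedhere
\end{align*}
\end{proof}

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Andrews, D. W. K. (1999). Estimation when a parameter is on a boundary. \emph{Econometrica} 67, 1341--1383.

Calzolari, G., G. Fiorentini and E. Sentana (2004). Constrained indirect estimation. \emph{Review of Economic Studies} 71, 945--973.

Czellar, V., D. T. Frazier and E. Renault (2020). Approximate maximum likelihood for complex structural models. arXiv:2006.10245.

Frazier, D. T. and E. Renault (2020). Indirect inference with(out) constraints. \emph{Quantitative Economics} 11, 113--159. arXiv:1607.06163.

Fry, J. (2026). Uniformly valid inference under interactive and high-dimensional constraints. arXiv:2608.22002.

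Gallant, A. R. and G. Tauchen (1996). Which moments to match? \emph{Econometric Theory} 12, 657--681.

Gourieroux, C., A. Monfort and E. Renault (1993). Indirect inference. \emph{Journal of Applied Econometrics} 8, S85--S118.

Ketz, P. (2018). Subvector inference when the true parameter vector may be near or at the boundary. \emph{Journal of Econometrics} 207, 285--306.

Le Cam, L. (1956). On the asymptotic theory of estimation and testing hypotheses. \emph{Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability} 1, 129--156.

Ledoux, M. and M. Talagrand (1991). \emph{Probability in Banach Spaces}. Springer.

Pakes, A. and D. Pollard (1989). Simulation and the asymptotics of optimization estimators. \emph{Econometrica} 57, 1027--1057.

Smith, A. A. (1993). Estimating nonlinear time-series models using simulated vector autoregressions. \emph{Journal of Applied Econometrics} 8, S63--S84.

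\endgroup

\end{document}
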